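\documentclass[11pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\DeclareMathOperator*{\argmin}{arg\,min}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\hx}{\widehat{\xi}}
\newcommand{\dto}{\stackrel{d}{\longrightarrow}}
\newcommand{\oP}{o_{\P}}
\newcommand{\OP}{O_{\P}}

\begin{document}

\title{The limit laws of extreme sample expectiles, with an application to tail risk inference}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The asymptotic theory of expectile estimation at high levels has been built one tail model at a time, through sufficient conditions. This article determines all the limit laws of the sample expectile of independent data, at levels tending to one at any regular speed, together with their exact domains of attraction. No extreme value condition is assumed. The limits are the Gaussian law, the totally right-skewed stable laws of index in $[1,2)$, and a two-parameter family that contains the extreme value laws. Every non-Gaussian limit forces the data to belong to a max-domain of attraction. The Gaussian domain is larger and is described by an explicit criterion; on it, the true expectile is automatically a valid centering and studentization automatically works. At the standard extreme level $1-c/n$, all short and light tails have the Gaussian limit. At that level we obtain a single confidence interval whose coverage is asymptotically exact for every extreme value index below one, with no second-order condition and no bias correction.
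\end{abstract}

\section{Introduction}

The expectile of level $\tau\in(0,1)$ of an integrable random variable $X$ was defined by Newey and Powell (1987) as
\[
\xi_\tau=\argmin_{\theta\in\R}\E[\eta_\tau(X-\theta)-\eta_\tau(X)],\qquad \eta_\tau(x)=|\tau-\mathbf 1\{x\le0\}|\,x^2 .
\]
For $\tau\ge1/2$ it is a coherent risk measure (Bellini et al., 2014), and no other law-invariant coherent risk measure is elicitable (Ziegel, 2016). Risk assessment calls for levels $\tau=\tau_n$ that tend to $1$ with the sample size. The basic estimator is then the sample expectile, or Least Asymmetrically Weighted Squares (LAWS) estimator,
\[
\hx_n=\argmin_{\theta\in\R}\sum_{i=1}^n\eta_{\tau_n}(X_i-\theta).
\]
As the level increases from $1/2$ to $1$, this statistic moves from the sample mean to the sample maximum. At both ends the limit theory is complete. Means are attracted to stable laws (Gnedenko and Kolmogorov, 1954), maxima are attracted to extreme value laws (Fisher and Tippett, 1928; Gnedenko, 1943), and the domains of attraction are known.

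Much less is known in between. Holzmann and Klar (2016) found Gaussian, two-piece Gaussian and stable limits at a fixed level. For heavy tails with finite variance, Daouia et al.\ (2018, 2020) proved asymptotic normality at intermediate levels, where $n(1-\tau_n)\to\infty$, and reached higher levels by extrapolation. Confidence intervals in that model were developed by Padoan and Stupfler (2022) and Daouia et al.\ (2024b). Daouia et al.\ (2024a), our starting point, treated short tails and weakly dependent data under a second-order condition, and Abbas et al.\ (2025) further developed Generalized Pareto extrapolation. These works on high levels give sufficient conditions within a tail model chosen in advance. Yet Daouia et al.\ (2024a) find that weekly equity returns are compatible with short, light and heavy tails alike. Three questions therefore arise. Which limit laws can $\hx_n$ have? Which distributions lead to each of them? Can inference be carried out without first deciding on the type of tail?

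This paper answers the first two questions for independent data and all regularly spaced levels, and the third at the standard extreme level $1-c/n$. The main result is a counterpart of the Fisher--Tippett--Gnedenko theorem for expectiles. It assumes nothing on the upper tail beyond a finite mean and the absence of an atom at the endpoint. It shows that the first-order extreme value condition is necessary for every non-Gaussian limit, and that it is not necessary for the Gaussian one.

The difficulty is that sample expectiles satisfy no stability equation: the expectile of a pooled sample is not a function of the expectiles of its parts. We compare instead sample sizes that differ by a vanishing fraction, and sample sizes that differ by a fixed factor. The first comparison is in the spirit of the work of Smirnov (1949), Chibisov (1964) and Balkema and de Haan (1978) on order statistics. It leaves many candidate limits, among them the lognormal law and arbitrary infinitely divisible laws without negative jumps. Most of the proof consists in eliminating these. Other bridges between sums and maxima have been studied for extreme sums by Cs\"org\H{o} et al.\ (1991), and for $\ell^p$ norms by Schlather (2001) and Jan{\ss}en (2010). Their results do not apply to $\hx_n$, whose threshold is defined implicitly by the excesses above it.

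Section~\ref{sec:main} gives the limit laws and their domains of attraction. Section~\ref{sec:inf} constructs the confidence interval. All proofs are in Appendix~A.

\section{Main results}\label{sec:main}

\subsection{The possible limit laws}

Let $X,X_1,X_2,\ldots$ be independent with distribution function $F$, survival function $\Fb$, right endpoint $x^\star\le\infty$ and tail quantile function $U(s)=\inf\{x: F(x)\ge1-1/s\}$. Write $\xi_n=\xi_{\tau_n}$ and $x_+=\max(x,0)$. We use two conditions throughout.

\medskip\noindent
Condition $\mathcal F$ \ One has $\E|X|<\infty$, $\E[\min(X,0)^2]<\infty$ and $\P(X=x^\star)=0$.

\medskip\noindent
Condition $\mathcal L$ \ The levels $\tau_n\in(1/2,1)$ satisfy $n(\tau_{n+1}-\tau_n)/(1-\tau_n)\to\beta\in(0,\infty)$, and $n(1-\tau_n)$ either is bounded or tends to infinity.

\medskip\noindent
The moment condition on the lower tail is that of Theorem~1(ii) in the 2022 version of Daouia et al.\ (2024a). Condition $\mathcal L$ covers $1-\tau_n=c\,n^{-\beta}(\log n)^b$ for all $c,\beta>0$ and $b\in\R$.

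We say that $\hx_n$ is \emph{attracted} to a nondegenerate law $G$ if there are $a_n>0$ and $b_n\in\R$ such that
\begin{equation}\label{eq:conv}
(\hx_n-b_n)/a_n\dto G .
\end{equation}
Two laws are of the same type if they differ by an increasing affine map. Let $S_\alpha$ be a stable law of index $\alpha$ whose L\'evy measure is carried by $(0,\infty)$. Let $\Gamma_1<\Gamma_2<\cdots$ be the points of a unit rate Poisson process on $(0,\infty)$, and put $P_i=(\Gamma_i^{-\gamma}-1)/\gamma$, read as $-\log\Gamma_i$ when $\gamma=0$. For $\gamma\in\R$ and $\kappa\in[0,\infty)$, let $G_{\gamma,\kappa}$ be the distribution function of
\[
\Theta_{\gamma,\kappa}=\max_{j\ge1}\frac{P_1+\cdots+P_j-\kappa}{j+\kappa\gamma_+}.
\]
Equivalently, $G_{\gamma,\kappa}(x)=\P\big(\sum_i(P_i-x)_+\le\kappa(1+\gamma_+x)\big)$ when $1+\gamma x>0$. Since $\Theta_{\gamma,0}=P_1$, the law $G_{\gamma,0}$ is the Generalized Extreme Value (GEV) law of index $\gamma$.

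\begin{theorem}\label{th:types}
Assume conditions $\mathcal F$ and $\mathcal L$, and suppose that $\hx_n$ is attracted to $G$.
\begin{enumerate}
\item[(i)] If $n(1-\tau_n)$ is bounded, then $G$ is Gaussian or of the type of $G_{\gamma,\kappa}$ for some $\gamma\le1$ and $\kappa\in[0,\infty)$.
\item[(ii)] If $n(1-\tau_n)\to\infty$, then $G$ is Gaussian or of the type of $S_\alpha$ for some $\alpha\in[1,2)$.
\end{enumerate}
These types are pairwise distinct, and each of them occurs.
\end{theorem}

\subsection{Domains of attraction of the non-Gaussian laws}

Write $F\in\mathcal D(\gamma)$ if $F$ is in the max-domain of attraction of index $\gamma$. This means that $(U(sz)-U(s))/a(s)\to(z^\gamma-1)/\gamma$ as $s\to\infty$, for all $z>0$ and some positive function $a$. In that case, put
\[
\kappa_n=n(1-\tau_n)\,\frac{U(n)-\E X}{a(n)} .
\]

\begin{theorem}\label{th:dom}
Assume conditions $\mathcal F$ and $\mathcal L$.
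\begin{enumerate}
\item[(i)] $\hx_n$ is attracted to $G_{\gamma,\kappa}$ if and only if $F\in\mathcal D(\gamma)$ and $\kappa_n\to\kappa$. In that case $(\hx_n-U(n))/a(n)\dto G_{\gamma,\kappa}$.
\item[(ii)] For $\alpha\in[1,2)$, $\hx_n$ is attracted to $S_\alpha$ if and only if $n(1-\tau_n)\to\infty$ and $\Fb$ is regularly varying at infinity with index $-\alpha$.
\end{enumerate}
\end{theorem}

\subsection{The Gaussian domain of attraction}

Let
\[
c_n=n(1-\tau_n)/\tau_n,\qquad m_n(x)=n\Fb(x)+c_nF(x),
\]
and let $\widehat m_n(x)$ be the same quantity computed from the empirical distribution function. The studentized estimator is
\[
W_n=\frac{\widehat m_n(\hx_n)}{\widehat\sigma_n}\,(\hx_n-\xi_n),\qquad\text{where }\ \widehat\sigma_n^2=\sum_{i=1}^n(X_i-\hx_n)_+^2 .
\]

\noindent
Condition $\mathcal G$ \ There is a sequence $\sigma_n>0$ such that, for all $\varepsilon>0$ and $x\in\R$,
\begin{gather}
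n\,\E\big[\min\{(X-\xi_n)_+,\sigma_n\}^2\big]\sim\sigma_n^2,\qquad n\,\E(X-\xi_n-\varepsilon\sigma_n)_+=o(\sigma_n),\label{eq:G1}\\
m_n\big(\xi_n+x\sigma_n/m_n(\xi_n)\big)\sim m_n(\xi_n).\label{eq:G2}
\end{gather}
Part \eqref{eq:G1} says that no single excess matters. Part \eqref{eq:G2} says that $m_n$ is nearly constant on the scale of the estimation error.

\begin{theorem}\label{th:gauss}
Assume conditions $\mathcal F$ and $\mathcal L$. Then $\hx_n$ is attracted to the Gaussian law if and only if $\mathcal G$ holds. In that case
\[
\frac{m_n(\xi_n)}{\sigma_n}(\hx_n-\xi_n)\dto\mathcal N(0,1)\qquad\text{and}\qquad W_n\dto\mathcal N(0,1).
\]
For the sufficiency of $\mathcal G$, condition $\mathcal L$ can be replaced by $\tau_n\to1$.
\end{theorem}

\begin{remark}[On centering and studentization]
In \eqref{eq:conv} the sequences $a_n$ and $b_n$ are arbitrary. Theorem~\ref{th:gauss} shows that, whenever some choice gives a Gaussian limit, the estimator has no asymptotic bias and the ordinary Wald interval is valid. This parallels the classical fact that Student's statistic is asymptotically Gaussian on the Gaussian domain of attraction of the mean (see Gin\'e et al., 1997).
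\end{remark}

Within the max-domains of attraction, the single sequence $\kappa_n$ determines the limit.

\begin{corollary}\label{cor}
Assume conditions $\mathcal F$ and $\mathcal L$, and let $F\in\mathcal D(\gamma)$. Then $\hx_n$ is attracted to some law if and only if $\kappa_n$ has a limit $\kappa\in[0,\infty]$. The law is $G_{\gamma,\kappa}$ if $\kappa<\infty$. If $\kappa=\infty$, it is Gaussian for $\gamma\le1/2$ and $S_{1/\gamma}$ for $\gamma>1/2$.
\end{corollary}

The ratio $a(s)/(U(s)-\E X)$ tends to $\gamma_+$ and is regularly varying with index $\min(\gamma,0)$. This gives Table~\ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{lcccc}
\toprule
Tail & $\beta^\star$ & $\beta<\beta^\star$ & $\beta=\beta^\star$ & $\beta>\beta^\star$\\
\midrule
$\gamma<0$ & $1-\gamma$ & Gaussian & $G_{\gamma,\kappa}$, $\kappa>0$ & GEV\\
$\gamma=0$ & $1$ & Gaussian & Gaussian & GEV\\
$0<\gamma\le1/2$ & $1$ & Gaussian & $G_{\gamma,c/\gamma}$ & GEV\\
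$1/2<\gamma\le1$ & $1$ & $S_{1/\gamma}$ & $G_{\gamma,c/\gamma}$ & GEV\\
\bottomrule
\end{tabular}
\caption{Limit law of $\hx_n$ when $F\in\mathcal D(\gamma)$ and $1-\tau_n=c\,n^{-\beta}$. The entry for $\gamma<0$ and $\beta=\beta^\star$ assumes that $a(s)$ is asymptotically proportional to $s^\gamma$.}\label{tab}
\end{table}

\begin{remark}[Two families of limits at the level $1-c/n$]
At this level the sample quantile is an extreme order statistic, whose limit depends on $\gamma$ in all three domains. For the expectile, the short- and light-tailed domains merge into the Gaussian one, and only regularly varying tails give anything else. The Gaussian limit for $\gamma<0$ is contained, under a second-order condition, in Theorem~1 of the 2022 version of Daouia et al.\ (2024a), which also allows serial dependence. Our results concern independent data only.
\end{remark}

\begin{remark}[Gaussian limits without an extreme value condition]
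Let $\Fb(x)=\exp(-x-\frac12\sin x)$ for $x\ge0$. The maximum has no limit law, because the excess distribution is periodic in the threshold and is not Generalized Pareto. The hazard rate lies in $[1/2,3/2]$, so the moments of the excesses are bounded above and below. At the level $1-c/n$ one has $n\Fb(\xi_n)\asymp\xi_n\to\infty$, and $\mathcal G$ holds with $\sigma_n^2=n\E(X-\xi_n)_+^2$. The variable $1-e^{-X}$ gives a bounded example in the same way.
\end{remark}

\section{Application to inference at the standard extreme level}\label{sec:inf}

Suppose that $n(1-\tau_n)\to c\in(0,\infty)$. We calibrate $W_n$ by a family of laws that passes continuously from the heavy-tailed to the Gaussian case. For $\gamma\in(0,1)$, put
\[
\theta_\gamma=\max_{j\ge1}\frac{\Gamma_1^{-\gamma}+\cdots+\Gamma_j^{-\gamma}}{j+c},\qquad x_\gamma=\{c(1/\gamma-1)\}^{-\gamma},
\]
and let $J_\gamma$ be the distribution function of
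\begin{equation}\label{eq:pivot}
\frac{\big(c+\#\{i:\Gamma_i^{-\gamma}>\theta_\gamma\}\big)(\theta_\gamma-x_\gamma)}{\big\{\sum_i(\Gamma_i^{-\gamma}-\theta_\gamma)_+^2\big\}^{1/2}} .
\end{equation}
Let $J_0$ be the standard Gaussian distribution function. Take any integers $k_n\to\infty$ with $k_n/n\to0$. With $X_{1,n}\le\cdots\le X_{n,n}$ the order statistics and $\overline X_n$ the sample mean, let
\[
\widehat\gamma_n=\frac1{k_n}\sum_{i=1}^{k_n}\log\frac{X_{n-i+1,n}-\overline X_n}{X_{n-k_n,n}-\overline X_n}
\]
be the Hill estimator of the centered sample, set to $0$ if it is undefined or at least $1$. For $\delta\in(0,1)$, define the interval
\[
I_n=\Big\{x\in\R:\ \frac\delta2\le J_{\widehat\gamma_n}\Big(\frac{\widehat m_n(\hx_n)}{\widehat\sigma_n}(\hx_n-x)\Big)\le1-\frac\delta2\Big\}.
\]

\begin{theorem}\label{th:ci}
Assume conditions $\mathcal F$ and $\mathcal L$, with $n(1-\tau_n)\to c\in(0,\infty)$. Suppose that $\hx_n$ is attracted to some law and that $F\notin\mathcal D(1)$. Then $\P(\xi_n\in I_n)\to1-\delta$. In particular, this holds whenever $F\in\mathcal D(\gamma)$ with $\gamma<1$.
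\end{theorem}

\begin{remark}[On the absence of bias conditions]
The estimator $\widehat\gamma_n$ only selects critical values, so it only has to be consistent. No condition links $k_n$ to $F$, and infinite variance is allowed. The length of $I_n$ is $\OP(\widehat\sigma_n/\widehat m_n(\hx_n))$, which is the order of the estimation error. Calibration by Poisson limits was used for quantiles and tail conditional expectations by Chernozhukov and Fern\'andez-Val (2011) and M\"uller and Wang (2017). Theorem~\ref{th:ci} is asymptotic and pointwise in $F$. The approximation may be slow for light tails: with exponential data, only about $c\log n$ observations exceed $\xi_n$.
\end{remark}

\appendix
\section{Proofs of the main results}

\subsection{Preliminaries}

By translation we assume $\E X=0$, so that $x^\star>0$. Put $r_n=c_n/n$, $\varphi(x)=\E(X-x)_+$, $\psi(x)=\E(x-X)_+=x+\varphi(x)$ and $M_n=X_{n,n}$. Let $N_n(x)=\#\{i\le n:X_i>x\}$ and
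\[
Y_n(x)=\sum_{i=1}^n(X_i-x)_+,\qquad D_n(x)=r_n\sum_{i=1}^n(x-X_i)_+,\qquad S_n=Y_n-D_n .
\]
The function $S_n$ is continuous and strictly decreasing. Its right derivative is $-\widehat m_n(x)=-(1-r_n)N_n(x)-c_n$. Its zero is $\hx_n\in[\overline X_n,M_n]$, and the zero of $\E S_n$ is $\xi_n$. Since $S_n(x)/n\to\varphi(x)>0$ for $x<x^\star$, we have $\hx_n\to x^\star$ in probability, and likewise $\xi_n\to x^\star$.

For $x>0$ we have $\E(x-X)_+^2\le2x^2+2\E[\min(X,0)^2]$ and $\psi(x)\ge x$. Hence
\begin{equation}\label{eq:D}
D_n(x_n)=c_n\psi(x_n)\{1+\OP(n^{-1/2})\}\quad\text{whenever }\liminf x_n>0 .
\end{equation}
Under $\mathcal L$, $\log(c_{j+1}/c_j)=(1-\beta+o(1))/j$. Therefore
\begin{equation}\label{eq:c}
\log(c_{n'}/c_n)=(1-\beta+o(1))\log(n'/n)\quad\text{whenever }n'\asymp n .
\end{equation}
In particular $\beta\ge1$ if $(c_n)$ is bounded.

Given $a_n>0$ and $b_n\in(0,x^\star)$, we write
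\begin{gather*}
m_n=m_n(b_n),\qquad s_n=a_nm_n,\qquad d_n=c_n\psi(b_n),\qquad g_n=d_n/s_n,\\
V_{n,i}=(X_i-b_n)_+/s_n,\qquad V_n=V_{n,1},\qquad e_n=n\E(V_n\wedge1),\\
Z_n=\frac{S_n(b_n)}{s_n},\qquad \Delta_n(x)=Z_n-\frac{S_n(b_n+a_nx)}{s_n},\qquad h_n(x)=\int_0^x\frac{m_n(b_n+a_ny)}{m_n}\,dy .
\end{gather*}
Note that $m_n\ge\max(n\Fb(b_n),c_n)$. The function $h_n$ is increasing and concave, with $h_n(0)=0$ and $h_n(x)\le x$. The variable $\Delta_n(x)$ is a sum of $n$ i.i.d.\ terms that have the sign of $x$ and modulus at most $|x|/m_n$. Thus
\begin{equation}\label{eq:basic}
\{\hx_n\le b_n+a_nx\}=\{Z_n\le\Delta_n(x)\},\quad \E\Delta_n(x)=h_n(x),\quad \operatorname{Var}\Delta_n(x)\le\frac{|x\,h_n(x)|}{m_n}.
\end{equation}
In particular, if $m_n\to\infty$, $h_n(x)\to x$ for all $x$, and $Z_n\dto Z$, then $(\hx_n-b_n)/a_n\dto Z$.

Besides Khintchine's convergence of types theorem and standard extreme value theory (de Haan and Ferreira, 2006), we use three classical facts.

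\begin{enumerate}
\item[(F1)] Suppose that $\P(V_n>0)\to0$ and $\sum_iV_{n,i}-g_n\dto Z$. Then $Z$ is infinitely divisible, its L\'evy measure $\nu$ is carried by $(0,\infty)$, and $n\P(V_n>y)\to\nu(y):=\nu((y,\infty))$ at continuity points $y>0$. Convergence to $\mathcal N(0,1)$ holds if and only if $n\P(V_n>y)\to0$ for all $y>0$, $n\E(V_n^2\wedge1)\to1$ and $e_n-g_n\to0$ (Petrov, 1995, Chapters 3 and 4).
\item[(F2)] If such a $Z$ is nondegenerate, it is unbounded above. It is unbounded below if $\int_0^1\nu(y)\,dy=\infty$. If $\nu\ne0$, then $\P(Z>z)\ge e^{-Cz\log z}$ for some $C$ and all large $z$ (Sato, 1999, Sections 24 and 26).
\item[(F3)] For i.i.d.\ $\zeta_i$ and $K>0$, Esseen's inequality states that
\[
\sup_x\P\Big(x\le\sum_{i\le n}\zeta_i\le x+K\Big)\le C\big\{n\E[(\zeta_1-\zeta_2)^2/K^2\wedge1]\big\}^{-1/2},
\]
where $C$ is an absolute constant (Petrov, 1995, Chapter 2).
\end{enumerate}

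\subsection{Sufficient conditions}

\begin{lemma}\label{lem:poi}
(i) If $F\in\mathcal D(\gamma)$ and $\kappa_n\to\kappa<\infty$ along a subsequence, then $(\hx_n-U(n))/a(n)\dto G_{\gamma,\kappa}$ along it.

(ii) The types listed in Theorem~\ref{th:types} are pairwise distinct.
\end{lemma}

\begin{proof}
(i) Let $1+\gamma x>0$ and $u_n=U(n)+a(n)x$. By Poisson convergence of the exceedances, $Y_n(u_n)/a(n)\dto\sum_i(P_i-x)_+$, a variable whose only atom is at $0$. Since $a(n)/U(n)\to\gamma_+$, \eqref{eq:D} gives $D_n(u_n)/a(n)\to\kappa(1+\gamma_+x)$ in probability. For $\kappa>0$ this proves $\P(\hx_n\le u_n)\to G_{\gamma,\kappa}(x)$. For $\kappa=0$ it proves the upper bound, and the lower bound follows from $\hx_n\le M_n$.

(ii) Put $\Lambda_\gamma(x)=(1+\gamma x)^{-1/\gamma}$, and let $\operatorname{Poi}(t)$ denote a Poisson variable with mean $t$. For $x\le0$ and small $\eta>0$, counting the points above $x+\eta(1+\gamma x)$ gives
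\[
e^{-\Lambda_\gamma(x)}\le G_{\gamma,\kappa}(x)\le\P\big(\operatorname{Poi}(\Lambda_\gamma(x)\Lambda_\gamma(\eta))\le\kappa/\eta\big).
\]
Hence $-\log G_{\gamma,\kappa}(x)\sim\Lambda_\gamma(x)$ as $x$ decreases to the lower endpoint.

Suppose that $G_{\gamma,\kappa}(x)=G_{\gamma',\kappa'}(Ax+B)$ for all $x$. The last equivalence gives $\gamma=\gamma'$ and $A=1$, and also $B=0$ if $\gamma\ge0$. If $\gamma<0$, both laws have upper endpoint $-1/\gamma$, so again $B=0$. Since $\Theta_{\gamma,\kappa}$ is strictly decreasing in $\kappa$, we get $\kappa=\kappa'$.

A Gaussian lower tail would require $\gamma=-1/2$, and then $G_{\gamma,\kappa}$ is bounded above. Finally, $S_\alpha$ has support $\R$ and an upper tail of order $x^{-\alpha}$. In contrast, $G_{\gamma,\kappa}$ is bounded below if $\gamma>0$, and has an at most exponential upper tail if $\gamma\le0$.
\end{proof}

\begin{lemma}\label{lem:stable}
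If $c_n\to\infty$ and $\Fb$ is regularly varying with index $-\alpha$, where $1\le\alpha<2$, then $\hx_n$ is attracted to $S_\alpha$.
\end{lemma}

\begin{proof}
Take $s_n=U(n)$. Let $b_n$ solve $n\E[(X-b)_+\wedge s_n]=c_n\psi(b)$, and put $a_n=s_n/m_n$. Then $g_n=e_n$. Comparing the two sides of the equation at a fixed $b$, and then at $b=\eta s_n$, shows that $b_n\to\infty$ and $b_n=o(s_n)$.

Thus $n\P(V_n>y)\to y^{-\alpha}$. By Karamata's theorem, $\limsup n\E(V_n^2\wedge\eta^2)\le2\eta^{2-\alpha}/(2-\alpha)$ for every $\eta>0$. So $\sum_iV_{n,i}-e_n$ converges to a law of the type of $S_\alpha$. By the Cauchy--Schwarz inequality, $e_n=O(\{n\Fb(b_n)\}^{1/2})=o(\sqrt n)$. By \eqref{eq:D}, $Z_n$ therefore has the same limit.

Since $\alpha\ge1$, Fatou's lemma gives $g_n=\int_0^1n\P(V_n>y)\,dy\to\infty$. Hence $a_n\le s_n/c_n=\psi(b_n)/g_n=o(b_n)$, and regular variation gives $h_n(x)\to x$. Apply \eqref{eq:basic}.
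\end{proof}

\begin{lemma}\label{lem:suff}
If $\tau_n\to1$ and $\mathcal G$ holds, then both convergences in Theorem~\ref{th:gauss} hold.
\end{lemma}

\begin{proof}
Take $b_n=\xi_n$ and $a_n=\sigma_n/m_n$, so that $s_n=\sigma_n$ and $g_n=n\E V_n$. By \eqref{eq:G1}, $n\P(V_n>y)\to0$ for all $y>0$, $n\E(V_n^2\wedge1)\to1$ and $g_n-e_n\to0$. The first two properties force $n\Fb(\xi_n)\to\infty$, and they give $\sum_iV_{n,i}^2\to1$ in probability.

Also $g_n=O(\{n\Fb(\xi_n)\}^{1/2})=o(\sqrt n)$. So (F1) and \eqref{eq:D} give $Z_n\dto\mathcal N(0,1)$. By \eqref{eq:G2}, $h_n(x)\to x$, and the first convergence follows from \eqref{eq:basic}.

The function $\widehat m_n(x)$ is monotone, has mean $m_n(x)$ and has variance at most $m_n(x)$. Hence $\widehat m_n(\hx_n)/m_n\to1$ in probability, by \eqref{eq:G2}. Finally, by the triangle inequality,
\[
\Big|\widehat\sigma_n-\sigma_n\Big(\sum_iV_{n,i}^2\Big)^{1/2}\Big|\le|\hx_n-\xi_n|\,N_n(\hx_n\wedge\xi_n)^{1/2}=\OP(a_n\sqrt{m_n})=\oP(\sigma_n).\qedhere
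\]
\end{proof}

\subsection{Auxiliary results for the necessary conditions}\label{sec:aux}

In this subsection we assume $\mathcal F$, $\mathcal L$ and \eqref{eq:conv}. After shifting $G$, we may suppose that $G$ is continuous at $0$ and $0<G(0)<1$. Then $b_n<x^\star$ for large $n$, $b_n\to x^\star$ and $\Fb(b_n)\to0$. Moreover $\liminf n\Fb(b_n)\ge1-G(0)>0$, because $\hx_n\le M_n$. We write $\Gb=1-G$.

\begin{lemma}\label{lem:tight}
There is a constant $C_0$ such that $n\E(V_n^2\wedge1)\le C_0$ for large $n$. Moreover:
\begin{enumerate}
\item[(i)] $g_n=e_n+O(1)=O(\{n\Fb(b_n)\}^{1/2})=o(\sqrt n)$;
\item[(ii)] $Z_n=\sum_iV_{n,i}-g_n+\oP(1)$;
\item[(iii)] $Z_n$ and $\max_{i\le n}V_{n,i}$ are tight.
\end{enumerate}
\end{lemma}

\begin{proof}
For $x>0$, \eqref{eq:basic} and Markov's inequality give $\P(Z_n>K)\le\P(\hx_n>b_n+a_nx)+x/K$. So $Z_n$ is bounded above in probability. Also $\P(Z_n>0)\to1-G(0)>0$. Hence there are $K\ge1$ and $\delta>0$ such that $\P(0<Z_n\le K)\ge\delta$ for large $n$.

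Write $Z_n=\sum_i\zeta_i$, with $\zeta_i=V_{n,i}-r_n(b_n-X_i)_+/s_n$. On $\{X_1>b_n\ge X_2\}$ we have $\zeta_1-\zeta_2\ge V_{n,1}$. So (F3) gives the bound $C_0$. By the Cauchy--Schwarz inequality, $e_n\le\{C_0n\Fb(b_n)\}^{1/2}=o(\sqrt n)$.

Put $t_n=g_n-e_n$ and $L_n=\sum_i(V_{n,i}-1)_+$. The sum $\sum_i(V_{n,i}\wedge1)$ has mean $e_n$ and variance at most $C_0$. Thus \eqref{eq:D} yields
\[
Z_n=L_n-t_n(1+\oP(1))+\OP(1).
\]
Since $L_n\ge0$ and $Z_n$ is bounded above in probability, $t_n$ is bounded below.

Suppose that $t_n\to\infty$ along a subsequence. Then $\P(L_n>t_n/2)\ge\delta/2$ eventually. The number of nonzero terms in $L_n$ has mean at most $C_0$. For an integer $j\ge4C_0/\delta$, it follows that $n\P(V_n-1>t_n/(2j))\ge\delta/4$. With probability bounded away from zero, at least $4j$ terms of $L_n$ then exceed $t_n/(2j)$, in which case $L_n\ge2t_n$. This contradicts the upper bound on $Z_n$.

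So $t_n$ is bounded. Hence $L_n$ and $Z_n$ are tight, and (ii) follows from \eqref{eq:D}.
\end{proof}

Call a subsequence \emph{regular} if, along it, $m_n\to\infty$, $Z_n\dto Z$ and $h_n\to h$ pointwise, where $h$ takes values in $[-\infty,\infty)$. Call it \emph{diffusive} if in addition $g_n\to\infty$. By Lemma~\ref{lem:tight} and Helly's theorem, every subsequence with $m_n\to\infty$ has a regular subsequence. Every subsequence with $g_n\to\infty$ has a diffusive one. Facts (F1) and (F2) apply to $Z$, and we denote its L\'evy measure by $\nu$.

\begin{lemma}\label{lem:struct}
\begin{enumerate}
\item[(i)] Along a regular subsequence, $Z$ is nondegenerate and $h(\infty)=\infty$. The law $G$ is that of $\chi(Z)$, where $\chi(z)=\inf\{x:h(x)\ge z\}$ is convex and nondecreasing, with $\chi(0)=0$ and $\chi(z)\ge z$.
\item[(ii)] If $(c_n)$ is bounded, then $g_n\to\infty$ along a subsequence if and only if $m_n\to\infty$ along it.
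\item[(iii)] Along a diffusive subsequence, $\chi$ is strictly increasing. For $v\in\R$ and integers $n'=n+(v/\beta+o(1))\,n/g_n$, one has $a_{n'}/a_n\to A(v)>0$ and $(b_{n'}-b_n)/a_n\to B(v)$, where
\begin{equation}\label{eq:shift}
\chi(Z+v)\stackrel d=A(v)\chi(Z)+B(v).
\end{equation}
\item[(iv)] If in (iii) the support of $Z$ is an interval, then there is $q\ge0$ such that $A(v)=e^{qv}$ and $\chi(z)=(e^{qz}-1)/q$, read as $z$ when $q=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:basic}, $\Delta_n(x)\to h(x)$ in probability. This includes the case $h(x)=-\infty$, since $\operatorname{Var}\Delta_n(x)\le h_n(x)^2/m_n$ for $x<0$. So the limit points of $\P(\hx_n\le b_n+a_nx)$ lie between $\P(Z<h(x))$ and $\P(Z\le h(x))$.

If $Z$ were constant, the case $x=0$ would give $Z=0$. Then $G(x)=0$ for $x<0$, which contradicts the continuity of $G$ at $0$. So $Z$ is nondegenerate, hence unbounded above. Since $G$ is proper, $h(\infty)=\infty$. Being concave, $h$ is then strictly increasing where it is finite, and the claims on $\chi$ follow.

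(ii) One direction is Lemma~\ref{lem:tight}(i). Conversely, along a regular subsequence and for $x>0$,
\[
Z_n+g_n+\oP(1)=Y_n(b_n)/s_n\ge\Delta_n(x)-c_nx/m_n=h(x)+\oP(1).
\]
Since $Z_n$ is tight and $h(\infty)=\infty$, we get $g_n\to\infty$.

(iii) Here $n'/n\to1$ and $e_n\sim g_n$. Up to sign, $(Y_{n'}(b_n)-Y_n(b_n))/s_n$ is a sum of $o(n)$ independent copies of $V_n$. By the bound $C_0$, it equals $(n'-n)e_n/n+\oP(1)=v/\beta+\oP(1)$. By \eqref{eq:D} and \eqref{eq:c},
\[
D_{n'}(b_n)/s_n=g_nc_{n'}/c_n+\oP(1)=g_n+(1-\beta)v/\beta+\oP(1).
\]
Hence $S_{n'}(b_n)/s_n=Z_n+v+\oP(1)$. Also $m_{n'}(x)/m_n(x)\to1$ uniformly in $x$. The argument of (i) now gives $(\hx_{n'}-b_n)/a_n\dto\chi(Z+v)$. This limit is nondegenerate, because $Z$ is unbounded above. Convergence of types yields \eqref{eq:shift} and the limits of the normalizing constants.

If $\chi$ were not strictly increasing, it would be constant on a left half-line. The mass of the largest atom of $\chi(Z+v)$ would then tend to $1$ as $v\to-\infty$. By \eqref{eq:shift}, this mass is a constant less than $1$, a contradiction.

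(iv) Comparing quantile functions in \eqref{eq:shift} gives $\chi(z+v)=A(v)\chi(z)+B(v)$ for all $v\in\R$ and all $z$ in the support of $Z$. That support contains a half-line $[z_0,\infty)$. Taking right derivatives, $\chi'(z+v)=A(v)\chi'(z)$ for $z\ge z_0$, where $\chi'>0$. So $A$ is nondecreasing, and $A(v+w)=A(v)A(w)$ for $w\ge0$. Hence $A(v)=e^{qv}$ with $q\ge0$, and $\chi'(z)$ is proportional to $e^{qz}$ on $\R$. Finally $\chi'(0)=1$, because $\chi(0)=0$ and $\chi(z)\ge z$.
\end{proof}

Below, ``lognormal'' means of the type of $e^{\sigma N}$, with $\sigma>0$ and $N$ standard Gaussian.

\begin{lemma}\label{lem:normal}
If $G$ is Gaussian or lognormal, then $g_n\to\infty$.
\end{lemma}

\begin{proof}
For these laws and any increasing affine maps $\ell,\ell'$, the ratio $\Gb(\ell'(x))/\Gb(\ell(x))$ tends to $0$, $1$ or $\infty$ as $x\to\infty$. We will contradict this.

Suppose that, along a subsequence, $g_n\to g<\infty$, $m_n\to m\in(0,\infty]$ and $c_n/m_n\to\omega\in[0,1]$. By \eqref{eq:D} and \eqref{eq:c}, for $\lambda\in\{1,2\}$ and $x\ge0$,
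\begin{equation}\label{eq:Dlim}
D_{\lambda n}(b_n+a_nx)/s_n\to\lambda^{1-\beta}(g+\omega x)\quad\text{in probability}.
\end{equation}
If $\omega>0$, then $b_n/a_n\le g_nm_n/c_n=O(1)$. Since $\hx_n\ge\overline X_n\to0$, the law $G$ is then bounded below, and so it is lognormal.

We claim that, along a further subsequence and for some increasing affine $\ell$,
\begin{equation}\label{eq:claim}
\text{the limit points of }\P(\hx_{2n}>b_n+a_nx)\text{ equal }(2+o(1))\Gb(\ell(x))\text{ as }x\to\infty .
\end{equation}

\emph{Case $m=\infty$.} Pass to a regular subsequence. Then $Y_n(b_n)/s_n\dto T:=Z+g\ge0$. For $x\ge0$,
\[
\{Y_n(b_n)-Y_n(b_n+a_nx)\}/s_n\to h_0(x):=h(x)-\omega x\ge0\quad\text{in probability}.
\]
So $h_0(x)\le T$ almost surely, and $h_0$ is bounded. As $h(\infty)=\infty$, we get $\omega>0$, and $G$ is lognormal. Lemma~\ref{lem:struct}(i) then gives $\P(T>y)\sim\Gb(y/\omega)$.

Lognormal tails are subexponential (Embrechts et al., 1997, Section 1.3). Thus $\P(T+T'>y+O(1))\sim2\Gb(y/\omega)$, where $T'$ is an independent copy of $T$. Since $Y_{2n}(b_n+a_nx)/s_n\dto T+T'-2h_0(x)$, \eqref{eq:Dlim} gives \eqref{eq:claim} with $\ell(x)=2^{1-\beta}x$.

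\emph{Case $m<\infty$.} Now $(c_n)$ is bounded, so $\beta\ge1$. Pass to a subsequence along which $n\Fb(b_n+a_nx)\to\Lambda(x)$ for $x\ge0$. Then $\Lambda(\infty)=0$, by Lemma~\ref{lem:tight}(iii). Put $\ell_\lambda(x)=x+\lambda^{1-\beta}m(g+\omega x)$.

We distinguish whether one or several observations exceed $b_n+a_nx$. By \eqref{eq:Dlim}, the limit points of $\P(\hx_{\lambda n}>b_n+a_nx)$ lie between
\begin{equation}\label{eq:sand}
1-e^{-\lambda\Lambda(\ell_\lambda(x)+)}\qquad\text{and}\qquad\lambda\Lambda(\ell_\lambda(x)-)+\lambda^2\Lambda(x)^2 .
\end{equation}
For $\lambda=1$ the limit is $\Gb(x)$, so the lower bound gives $\Lambda(x)=O(\Gb(\ell_1^{-1}(x)-1))$. Either $\omega=0$ and $\ell_1$ is a translation, or $G$ is lognormal. In both cases it follows that $\Lambda(x)^2=o(\Gb(x))$.

By \eqref{eq:sand} and the continuity of $G$, we obtain $\Lambda(\ell_1(x)\pm)\sim\Gb(x)$. Since $\ell_2\le\ell_1$, we also have $\Lambda(x)^2=o(\Lambda(\ell_2(x)+))$. Now \eqref{eq:sand} with $\lambda=2$ gives \eqref{eq:claim}, with $\ell=\ell_1^{-1}\circ\ell_2$.

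\emph{Conclusion.} By \eqref{eq:conv}, $\P(\hx_{2n}>b_n+a_nx)=\Gb(A_nx+B_n)+o(1)$, where $A_n=a_n/a_{2n}$ and $B_n=(b_n-b_{2n})/a_{2n}$. Using \eqref{eq:claim} at two large values of $x$, we see that $A_n$ and $B_n$ are bounded. Any limit point $(A,B)$ satisfies $\Gb(Ax+B)\sim2\Gb(\ell(x))$, which forces $A>0$. This is the desired contradiction.
\end{proof}

\begin{lemma}\label{lem:dich}
(i) If $G$ is Gaussian, then $g_n\to\infty$, $h_n(x)\to x$ for all $x$, and $Z_n\dto G$.

(ii) If $G$ is not Gaussian, then $\nu\ne0$ along every regular subsequence.
\end{lemma}

\begin{proof}
Suppose first that $G$ is Gaussian or lognormal. By Lemma~\ref{lem:normal}, every subsequence has a diffusive subsequence. Along it, $\chi$ is continuous and strictly increasing, and $\chi(Z)$ has law $G$. So the support of $Z$ is an interval, and Lemma~\ref{lem:struct}(iv) applies. If $G$ is Gaussian, it is unbounded below, so $q=0$. This proves (i).

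For (ii), suppose that $\nu=0$ along some regular subsequence. Then $Z$ is Gaussian. Since $Z_n\ge-g_n+\oP(1)$, the subsequence is diffusive. By Lemma~\ref{lem:struct}(iv), $G$ is lognormal with lower endpoint $-1/q_0$, where $q_0>0$ is the parameter of this subsequence.

Consider any other diffusive subsequence, with parameter $q>0$. There $Z=q^{-1}\log(1+q\chi(Z))$ has a sub-Gaussian upper tail. By (F2), $\nu=0$. So $Z$ is Gaussian and $G$ has lower endpoint $-1/q$, which gives $q=q_0$. Therefore $R_n=h_n(2)/h_n(1)$ has at most two limit points:
\[
2\quad(\text{when }q=0)\qquad\text{and}\qquad R=\frac{\log(1+2q_0)}{\log(1+q_0)}<2 .
\]
Lemma~\ref{lem:struct}(iii) with $n'=n+1$ and $v=0$ shows that $a_{n+1}\sim a_n$ and $b_{n+1}-b_n=o(a_n)$. Along diffusive subsequences, $h_n$ converges uniformly on a neighborhood of $[0,2]$. Hence $R_{n+1}-R_n\to0$. It follows that $R_n\to R$, so $q=q_0$ along every diffusive subsequence.

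Put $n'=n+\lfloor n/(\beta g_n)\rfloor$. Along the full sequence we now have $n'>n$ eventually, $n'/n\to1$ and $a_{n'}/a_n\to e^{q_0}$. Iterating the map $n\mapsto n'$ produces integers $n_j\to\infty$ with $\log n_j=o(j)$ and $\log a_{n_j}\sim q_0j$. But $|\hx_n|\le\max_{i\le n}|X_i|=\oP(n)$, so \eqref{eq:conv} forces $a_n=o(n)$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:growth}
Suppose that $G$ is not Gaussian. There are $\varepsilon\in(0,1)$ and an integer $\lambda\ge2$ with the following property. Along any subsequence with $m_n\to\infty$, and for $n'\sim\lambda n$, one has eventually
\[
n\Fb(b_n+2\varepsilon s_n)\ge\varepsilon,\qquad b_{n'}\le b_n+o(s_n),\qquad s_{n'}\ge4s_n .
\]
\end{lemma}

\begin{proof}
There is $\varepsilon\in(0,1)$ such that the first inequality holds whenever $\min(n,m_n)\ge1/\varepsilon$. Otherwise we could extract a regular subsequence with $\nu=0$, contrary to Lemma~\ref{lem:dich}(ii). Fix an integer $\lambda>\max(1,16C_0/\varepsilon^3)$.

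Let $\eta>0$. By Lemma~\ref{lem:tight}, $Y_{n'}(b_n+\eta s_n)=\OP(s_n)$. On the other hand,
\[
D_{n'}(b_n+\eta s_n)/s_n\ge(\lambda^{1-\beta}+\oP(1))\{g_n+\eta c_nF(b_n)\}.
\]
The right-hand side tends to infinity, since either $c_n\to\infty$ or, by Lemma~\ref{lem:struct}(ii), $g_n\to\infty$. So $\P(\hx_{n'}\le b_n+\eta s_n)\to1$. As $G(0)<1$, this implies $b_{n'}\le b_n+\eta s_n$ eventually.

Consequently $n'\Fb(b_{n'}+\varepsilon s_n)\ge\lambda\varepsilon+o(1)$. If $s_{n'}<4s_n$, this gives $n'\E(V_{n'}^2\wedge1)\ge\lambda\varepsilon^3/16+o(1)$, which exceeds $C_0$ for large $n$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorems~\ref{th:types} and~\ref{th:dom}]
Sufficiency in Theorem~\ref{th:dom} and distinctness of the types are Lemmas~\ref{lem:poi} and~\ref{lem:stable}. Every type occurs. For $S_\alpha$ use Lemma~\ref{lem:stable}, and for the Gaussian law use Corollary~\ref{cor}. For $G_{\gamma,\kappa}$, take $F$ Generalized Pareto (or $\Fb(x)\sim1/(x\log^2x)$ if $\gamma=1$), and let $n(1-\tau_n)$ be a suitable multiple of $n^\gamma$, $1/\log n$ or $1$ according as $\gamma<0$, $\gamma=0$ or $\gamma>0$. For $\kappa=0$, let $n(1-\tau_n)$ decrease at a faster polynomial rate.

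Now assume \eqref{eq:conv} with $G$ not Gaussian, and use the notation of Section~\ref{sec:aux}. Let $\varepsilon$ and $\lambda$ be as in Lemma~\ref{lem:growth}.

\medskip
\emph{Step 1: if $(c_n)$ is bounded, then $(m_n)$ is bounded.}
Otherwise $(g_n)$ is unbounded, by Lemma~\ref{lem:struct}(ii). Let $n'$ run through the indices at which $(g_n)$ reaches a new maximum, so that $g_{n'}\to\infty$. Put $n=\lfloor n'/\lambda\rfloor$.

We first check that $m_n\to\infty$. If $m_n$ were bounded along a subsequence, then $b_n>b_{n'}$ eventually, because $n'\Fb(b_{n'})\to\infty$. Hence $d_{n'}=O(d_n)$, and
\[
Y_n(b_n)\le N_n(b_n)\max_{i\le n'}(X_i-b_{n'})_+=\OP(s_{n'})=\oP(d_{n'})=\oP(d_n).
\]
This would give $\P(\hx_n>b_n)\to0$, which is false.

So Lemma~\ref{lem:growth} applies. As $\beta\ge1$, $(c_n)$ is bounded and $\psi$ is $1$-Lipschitz and nondecreasing, we get $d_{n'}\le(1+o(1))d_n+o(s_n)$. Therefore $g_{n'}\le(1/4+o(1))g_n+o(1)$. This contradicts $g_n\le g_{n'}\to\infty$.

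\medskip
\emph{Step 2: if $(c_n)$ is bounded, then $F$ belongs to a max-domain of attraction.}
By Step 1, $s_n\asymp a_n$ and $d_n=O(a_n)$. The sequence $(M_n-b_n)/a_n$ is tight: from above by Lemma~\ref{lem:tight}(iii), and from below because $M_n\ge\hx_n$. Let $H=e^{-\Lambda}$ be its limit along a subsequence. Then $n\Fb(b_n+a_nx)\to\Lambda(x)\in[0,\infty]$ at the continuity points of $H$.

Fix an integer $K\ge1$ and $\eta>0$. On the event $\{\hx_{Kn}\le b_n+a_nx\}$,
\[
\eta a_nN_{Kn}(b_n+a_n(x+\eta))\le D_{Kn}(b_n+a_nx)\le(C+\oP(1))(1+x_+)a_n .
\]
The constant $C$ does not depend on $K$, because $c_{Kn}/c_n\to K^{1-\beta}\le1$. Also $\hx_{Kn}\le M_{Kn}$. So, when $x$ and $x+\eta$ are continuity points of $H$, the limit points of $\P(\hx_{Kn}\le b_n+a_nx)$ lie between
\begin{equation}\label{eq:root}
H(x)^K\qquad\text{and}\qquad\P\big(\operatorname{Poi}(K\Lambda(x+\eta))\le1+C(1+x_+)/\eta\big),
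\end{equation}
with the convention $\operatorname{Poi}(\infty)=\infty$. We draw three conclusions.

First, $H$ is nondegenerate. Otherwise \eqref{eq:root} with $K=1$ would make $G$ degenerate.

Second, $(\hx_{Kn}-b_n)/a_n$ is tight for each $K$. Along a further subsequence it converges, for every $K$, to some law $G_K$. By convergence of types, $G_K$ is either degenerate or of the type of $G$.

Third, take $K$th roots in \eqref{eq:root}, and let $K\to\infty$ and then $\eta\to0$. This shows that $G_K^{1/K}\to H$ weakly. In particular $G_K$ is nondegenerate for large $K$. So there are $A_K>0$ and $B_K$ such that
\[
G^{1/K}(A_Kx+B_K)\to H(x)\quad\text{weakly as }K\to\infty .
\]
The distribution functions $G^{1/K}$ do not depend on the subsequence. By convergence of types, neither does the type of $H$.

Thus the L\'evy distance between one fixed $H$ and the set of increasing affine images of the law of $M_n$ tends to $0$. In other words, $M_n$ can be normalized to converge to $H$. By the Fisher--Tippett--Gnedenko theorem, $F\in\mathcal D(\gamma)$ for some $\gamma$, and $\gamma\le1$ since $\E|X|<\infty$.

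Convergence of types also gives $a_n\asymp a(n)$ and $b_n-U(n)=O(a(n))$. Since $d_n=O(a_n)$, the sequence $(\kappa_n)$ is bounded. By Lemma~\ref{lem:poi}(i), $G$ is of the type of $G_{\gamma,\kappa}$ for every limit point $\kappa$ of $(\kappa_n)$. By Lemma~\ref{lem:poi}(ii), there is only one such point.

\medskip
\emph{Step 3: if $c_n\to\infty$, then $Z$ is of the type of $G$ along every diffusive subsequence.}
Now $m_n\to\infty$ along the full sequence. With $n=\lfloor n'/\lambda\rfloor$, Lemma~\ref{lem:growth} gives $b_{n'}/s_{n'}\le(b_n/s_n+o(1))/4$ and $s_{n'}\ge4s_n$ for all large $n'$. Hence $b_n=o(s_n)$ and $s_n\to\infty$. By Lemmas~\ref{lem:tight} and~\ref{lem:growth}, for large $n$,
\begin{equation}\label{eq:two}
n\Fb(2\varepsilon s_n)\ge\varepsilon\qquad\text{and}\qquad n\Fb(\varepsilon s_n)=O(1).
\end{equation}
For large $y$, let $n$ be the smallest index with $2\varepsilon s_n\ge y$. Then $\Fb(y)\ge\varepsilon/n$ and $\Fb(y/2)\le\Fb(\varepsilon s_{n-1})=O(1/n)$. So $x^\star=\infty$ and $\Fb(y/2)=O(\Fb(y))$.

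Along a diffusive subsequence, $b_n\,n\Fb(2b_n)\le s_ne_n\sim d_n\sim c_nb_n$. Therefore $n\Fb(b_n)=O(c_n)$, and $m_n=O(c_n)$. The slope of $h_n$ is at least $c_n/m_n$, so $\chi'(\infty)$ is finite. Hence $\chi(Z+v)-\chi(v)\to\chi'(\infty)Z$ almost surely as $v\to\infty$. By \eqref{eq:shift} and convergence of types, $Z$ is of the type of $G$.

\medskip
\emph{Step 4: if $c_n\to\infty$, then $\Fb$ is regularly varying with index in $(-2,-1]$.}
Since $y\Fb(y)\to0$, \eqref{eq:two} gives $s_n/n\to0$. Let $n$ run through the indices at which $s_n/n$ reaches a new minimum, and extract a regular subsequence. For $u\in(0,1)$ and $j=\lceil un\rceil$ we have $s_j\ge us_n$. So
\[
n\Fb(2\varepsilon us_n)\ge n\Fb(2\varepsilon s_j)\ge\varepsilon/u+o(1).
\]
As $b_n=o(s_n)$, this shows that $\nu(y)\ge2\varepsilon^2/y$ for almost all $y\in(0,2\varepsilon)$. Thus $\int_0^1\nu(y)\,dy=\infty$. By Fatou's lemma $e_n\to\infty$, so this subsequence is diffusive. By (F2) and Step 3, $G$ is unbounded below.

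If $g_n$ were bounded along some regular subsequence, then $Z$ would be bounded below, and so would $\chi(Z)$. Hence $g_n\to\infty$ along the full sequence. By Step 3, all limit points of $(Z_n)$ are of the type of $G$.

In particular $G$ is infinitely divisible, with L\'evy measure $\nu_G$ say. We can choose $A_n\asymp1$ and $B_n=O(1)$ such that $(Z_n-B_n)/A_n\dto G$. By (F1), $n\Fb(A_ns_ny)\to\nu_G(y)$ at all continuity points $y>0$. This limit is finite and positive for small $y$, and $A_ns_n\to\infty$. By Feller (1971, Section VIII.8, Lemma 3), such a convergence implies that $\Fb$ is regularly varying with some index $-\alpha$, and that $\nu_G(y)=Cy^{-\alpha}$.

We have $\alpha<2$ because $\nu_G$ is a L\'evy measure, and $\alpha\ge1$ because $\int_0^1\nu_G(y)\,dy=\infty$. By Lemma~\ref{lem:stable}, $G$ is of the type of $S_\alpha$.

\medskip
Steps 2 and 4 prove Theorem~\ref{th:types}. Since the types are distinct, they also prove necessity in Theorem~\ref{th:dom}.
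\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:gauss}]
Sufficiency is Lemma~\ref{lem:suff}. Conversely, assume \eqref{eq:conv} with $G=\mathcal N(0,1)$. By Lemma~\ref{lem:dich}(i) and (F1), $g_n\to\infty$ and
\begin{equation}\label{eq:nc}
n\P(V_n>y)\to0\ \text{ for all }y>0,\qquad n\E(V_n^2\wedge1)\to1,\qquad e_n-g_n\to0 .
\end{equation}
The concave functions $h_n$ converge to the identity, so their derivatives converge too:
\begin{equation}\label{eq:slope}
m_n(b_n+a_nx)\sim m_n\quad\text{for all }x\in\R .
\end{equation}
The remaining task is to show that values too rare to appear in the sample do not bias the estimator.

We have $S_{2n}(b_n)/s_n=(2-2^{1-\beta}+\oP(1))g_n\to\infty$, so $b_{2n}>b_n$ eventually. If $s_{2n}>3s_n/2$ along a subsequence, then \eqref{eq:nc} would give
\[
1+o(1)=2n\E(V_{2n}^2\wedge1)\le2n\E\big[(2V_n/3)^2\wedge1\big]\to8/9 .
\]
Hence $s_{2n}\le3s_n/2$ for large $n$. Next, $n\Fb(b_n)\to\infty$ and $n\Fb(b_n+ys_n)\to0$ for all $y>0$. This gives
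\begin{equation}\label{eq:U}
b_n\le U(n)\le U(2n)\le b_n+o(s_n).
\end{equation}
Therefore
\[
n\varphi(U(n))\le\sum_{j\ge0}2^{-j}\{U(2^{j+1}n)-U(2^jn)\}=o(s_n)\sum_{j\ge0}(3/4)^j .
\]
By \eqref{eq:U}, $n\varphi(b_n+ys_n)=o(s_n)$ for every $y>0$. Thus $\E Z_n=n\E V_n-g_n=e_n-g_n+o(1)\to0$. It follows that $\E S_n(b_n+a_nx)/s_n=\E Z_n-h_n(x)\to-x$, and so $\xi_n=b_n+o(a_n)$.

Take $\sigma_n=s_n$. Then \eqref{eq:G2} follows from \eqref{eq:slope} and monotonicity. The second part of \eqref{eq:G1} follows from the bound on $\varphi$. For the first part, replacing $b_n$ by $\xi_n$ changes $\{n\E[\min\{(X-b_n)_+,s_n\}^2]\}^{1/2}$ by at most
\[
|\xi_n-b_n|\{n\Fb(\xi_n\wedge b_n)\}^{1/2}=o(a_n\sqrt{m_n})=o(s_n).
\]
Now use \eqref{eq:nc}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that a limit law exists and that $(\kappa_n)$ has a finite limit point $\kappa$. By Lemma~\ref{lem:poi}, the law is of the type of $G_{\gamma,\kappa}$, and then $\kappa_n\to\kappa$ by Theorem~\ref{th:dom}. In view of Theorem~\ref{th:dom}, it remains to verify $\mathcal G$ when $\kappa_n\to\infty$ and $\gamma\le1/2$.

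Let $1+\gamma x>0$ and $u_n=U(n)+a(n)x$. Then $n\varphi(u_n)=O(a(n))$, whereas $c_n\psi(u_n)/a(n)\to\infty$. So $\xi_n<u_n$ eventually. Since $x$ is arbitrary, $N:=n\Fb(\xi_n)\to\infty$.

Let $\gamma<1/2$ and $f_n=a(1/\Fb(\xi_n))$. Given $X>\xi_n$, the variable $(X-\xi_n)/f_n$ converges to a Generalized Pareto law. By Potter-type bounds (de Haan and Ferreira, 2006, Appendix B), its moments converge up to some order $p>2$. Take $\sigma_n^2=n\E(X-\xi_n)_+^2\asymp Nf_n^2$. Then
\[
n\E(X-\xi_n)_+^p/\sigma_n^p=O(N^{1-p/2})\to0,
\]
which gives \eqref{eq:G1}. Also $\sigma_n/m_n(\xi_n)=O(f_n/\sqrt N)=o(f_n)$. This gives \eqref{eq:G2}, since $\Fb(\xi_n+o(f_n))\sim\Fb(\xi_n)$.

Let $\gamma=1/2$, and define $\sigma_n$ by $\int_0^12y\,n\Fb(\xi_n+y\sigma_n)\,dy=1$. This is the first part of \eqref{eq:G1}, with equality. We have $\xi_n=o(U(n))$. With $KU(n)$ in place of $\sigma_n$ the integral tends to infinity, by Fatou's lemma, so $\sigma_n/U(n)\to\infty$. Karamata's theorem then gives $n\varphi(\varepsilon\sigma_n)=o(\sigma_n)$. Finally, Potter's bound $\Fb(\xi_n+y)\le C\Fb(\xi_n)(1+y/\xi_n)^{-3/2}$ gives $(\sigma_n/\xi_n)^{3/2}=O(N)$. Hence $\sigma_n/m_n(\xi_n)=o(\xi_n)$, and \eqref{eq:G2} follows.
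\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:ci}]
If $F\in\mathcal D(\gamma)$, then $\kappa_n\to c/\gamma_+\in(0,\infty]$. By Corollary~\ref{cor}, the last assertion thus follows from the first. By Theorems~\ref{th:types} and~\ref{th:dom} there are two cases. Either the limit is Gaussian, and we put $\gamma=0$, or $F\in\mathcal D(\gamma)$ with $\gamma\in(0,1)$.

\emph{Convergence of $W_n$ to $J_\gamma$.} For $\gamma=0$ this is Theorem~\ref{th:gauss}. For $\gamma>0$, Karamata's theorem and the equation $n\varphi(\xi_n)=c_n\psi(\xi_n)$ give $\xi_n/U(n)\to x_\gamma$. By Skorokhod's representation, we may assume that $X_{n-i+1,n}/U(n)\to\Gamma_i^{-\gamma}$ for all $i$, and $\overline X_n\to0$, almost surely. The equation $(1-r_n)Y_n(\hx_n)=c_n(\hx_n-\overline X_n)$ then gives $\hx_n/U(n)\to\theta_\gamma$. Almost surely, finitely many of the points $\Gamma_i^{-\gamma}$ exceed $\theta_\gamma$, and none equals it. So $W_n$ converges to the variable in \eqref{eq:pivot}.

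\emph{Consistency of $\widehat\gamma_n$.} The ratio $\rho_n=X_{n-k_n,n}/(X_{n-k_n,n}-\overline X_n)$ tends to $1$ in probability. For $y>0$, $\log(1+\rho_ny)/\log(1+y)$ lies between $1$ and $\rho_n$. So, before truncation, $\widehat\gamma_n$ is $1+\oP(1)$ times the Hill estimator. The latter is consistent if $\gamma>0$ (de Haan and Ferreira, 2006, Theorem 3.2.2).

If $\gamma=0$, then $s_n=d_n/g_n=o(b_n)$, and \eqref{eq:U} gives $U(2n)\sim U(n)$. Being monotone, $U$ is slowly varying. Hence $\log(U(ty)/U(t))\le\eta+\eta\log y$ for any $\eta>0$, all $y\ge1$ and large $t$. By R\'enyi's representation, the Hill estimator is at most $2\eta+\oP(1)$. So $\widehat\gamma_n\to0$ in probability.

\emph{Continuity of $J_\gamma$.} Let $\gamma\in(0,1)$. On the event that exactly $j$ points exceed $\theta_\gamma$, the variable in \eqref{eq:pivot} is a function of $(\Gamma_1^{-\gamma},\ldots,\Gamma_j^{-\gamma})$. This vector has a density, and the function is strictly monotone along rays from the origin. So $J_\gamma$ has no atoms. The variable in \eqref{eq:pivot} is also almost surely continuous in $\gamma$ at each fixed $\gamma\in(0,1)$.

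Now let $\gamma_j\downarrow0$, and consider samples with survival function $\Fb_j(x)=x^{-1/\gamma_j}$, $x\ge1$. Choose $n_j$ so large that the law of $W_{n_j}$ is within L\'evy distance $1/j$ of $J_{\gamma_j}$, and that the corresponding expectile $\xi$ satisfies
\[
\xi\ge2\E X,\qquad\Fb_j(\xi)\le1/j,\qquad n_j\Fb_j(\xi)\ge c/(2\gamma_j).
\]
This is possible for large $j$, since $n\Fb_j(\xi_n)\to c(1/\gamma_j-1)$ as $n\to\infty$. The excesses over $\xi$, divided by $\gamma_j\xi$, are exactly Generalized Pareto with index $\gamma_j$, and their third moments are bounded in $j$. So $\mathcal G$ holds for this triangular array, as in the proof of Corollary~\ref{cor}.

The proof of Lemma~\ref{lem:suff} uses $F$ only through $\mathcal G$, the convergence $\Fb(\xi_n)\to0$, and \eqref{eq:D} at $\xi_n$. The last property holds here because $(\xi-X)_+\le\xi\le2\E(\xi-X)_+$. Hence $W_{n_j}\dto\mathcal N(0,1)$, and $J_{\gamma_j}\to J_0$.

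\emph{Conclusion.} By P\'olya's theorem, $\gamma\mapsto J_\gamma$ is continuous on $[0,1)$ for the supremum norm. Therefore $J_{\widehat\gamma_n}(W_n)=J_\gamma(W_n)+\oP(1)$, which converges to the uniform law on $(0,1)$.
\end{proof}

\section*{References}
\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Abbas, Y., Daouia, A., Nemouchi, B. and Stupfler, G. (2025). Tail expectile-VaR estimation in the semiparametric Generalized Pareto model. TSE Working Paper 25-1607.
\item Balkema, A. A. and de Haan, L. (1978). Limit distributions for order statistics, I. \emph{Theory Probab. Appl.}, 23, 77--92.
\item Bellini, F., Klar, B., M\"uller, A. and Rosazza Gianin, E. (2014). Generalized quantiles as risk measures. \emph{Insurance Math. Econom.}, 54, 41--48.
\item Chernozhukov, V. and Fern\'andez-Val, I. (2011). Inference for extremal conditional quantile models, with an application to market and birthweight risks. \emph{Rev. Econ. Stud.}, 78, 559--589.
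\item Chibisov, D. M. (1964). On limit distributions for order statistics. \emph{Theory Probab. Appl.}, 9, 142--148.
\item Cs\"org\H{o}, S., Haeusler, E. and Mason, D. M. (1991). The asymptotic distribution of extreme sums. \emph{Ann. Probab.}, 19, 783--811.
\item Daouia, A., Girard, S. and Stupfler, G. (2018). Estimation of tail risk based on extreme expectiles. \emph{J. R. Stat. Soc. B}, 80, 263--292.
\item Daouia, A., Girard, S. and Stupfler, G. (2020). Tail expectile process and risk assessment. \emph{Bernoulli}, 26, 531--556.
\item Daouia, A., Padoan, S. A. and Stupfler, G. (2024a). Extreme expectile estimation for short-tailed data. \emph{J. Econometrics}, 241(2). 2022 version: arXiv:2210.02056.
\item Daouia, A., Stupfler, G. and Usseglio-Carleve, A. (2024b). Bias-reduced and variance-corrected asymptotic Gaussian inference about extreme expectiles. \emph{Stat. Comput.}, 34.
\item de Haan, L. and Ferreira, A. (2006). \emph{Extreme Value Theory: An Introduction}. Springer.
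\item Embrechts, P., Kl\"uppelberg, C. and Mikosch, T. (1997). \emph{Modelling Extremal Events}. Springer.
\item Feller, W. (1971). \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley.
\item Fisher, R. A. and Tippett, L. H. C. (1928). Limiting forms of the frequency distribution of the largest or smallest member of a sample. \emph{Proc. Cambridge Philos. Soc.}, 24, 180--190.
\item Gin\'e, E., G\"otze, F. and Mason, D. M. (1997). When is the Student $t$-statistic asymptotically standard normal? \emph{Ann. Probab.}, 25, 1514--1531.
\item Gnedenko, B. V. (1943). Sur la distribution limite du terme maximum d'une s\'erie al\'eatoire. \emph{Ann. Math.}, 44, 423--453.
\item Gnedenko, B. V. and Kolmogorov, A. N. (1954). \emph{Limit Distributions for Sums of Independent Random Variables}. Addison-Wesley.
\item Holzmann, H. and Klar, B. (2016). Expectile asymptotics. \emph{Electron. J. Stat.}, 10, 2355--2371.
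\item Jan{\ss}en, A. (2010). Limit laws for power sums and norms of i.i.d.\ samples. \emph{Probab. Theory Related Fields}, 146, 515--533.
\item M\"uller, U. K. and Wang, Y. (2017). Fixed-$k$ asymptotic inference about tail properties. \emph{J. Amer. Statist. Assoc.}, 112, 1334--1343.
\item Newey, W. K. and Powell, J. L. (1987). Asymmetric least squares estimation and testing. \emph{Econometrica}, 55, 819--847.
\item Padoan, S. A. and Stupfler, G. (2022). Joint inference on extreme expectiles for multivariate heavy-tailed distributions. \emph{Bernoulli}, 28, 1021--1048.
\item Petrov, V. V. (1995). \emph{Limit Theorems of Probability Theory}. Oxford University Press.
\item Sato, K. (1999). \emph{L\'evy Processes and Infinitely Divisible Distributions}. Cambridge University Press.
\item Schlather, M. (2001). Limit distributions of norms of vectors of positive i.i.d.\ random variables. \emph{Ann. Probab.}, 29, 862--881.
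\item Smirnov, N. V. (1949). Limit distributions for the terms of a variational series. \emph{Trudy Mat. Inst. Steklov}, 25.
\item Ziegel, J. F. (2016). Coherence and elicitability. \emph{Math. Finance}, 26, 901--918.
\end{list}

\end{document}
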